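\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Heckman-Opdam polynomials]{Log-concavity of Jack and Heckman-Opdam polynomials in the highest weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the value of a monic Heckman-Opdam polynomial at a real point is a log-concave function of the highest weight, for every such point, if and only if all root multiplicities are at least $1$. For Jack polynomials this decides the numerical form of a question of Khare, Matherne and St.~Dizier. More generally, we prove that in this range the product of two such values increases along the Chari-Fourier-Sagaki order. In particular, the inequality between characters predicted by the Chari-Fourier-Sagaki conjecture holds pointwise for every simple Lie algebra.
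\end{abstract}

\maketitle

\section{Introduction}
The Heckman-Opdam polynomials $P_\lambda$ are attached to a root system and to a multiplicity function $k$ on the roots \cite{HO}, \cite{HS}. They are indexed by the dominant weights. For $k=1$ they are the irreducible characters of the corresponding Lie algebra, and in type $A$ they are the Jack polynomials $P_\lambda(z;\tau)$ with parameter $\tau=k$. Both families contain the Schur polynomials $s_\lambda$.

Schur polynomials depend on their index in a log-concave way. Okounkov \cite{Ok} proved that
\begin{equation}\label{okounkov}
s_{\nu}^2-s_\lambda s_\mu,\qquad \lambda+\mu=2\nu,
\end{equation}
has nonnegative monomial coefficients, and Lam, Postnikov and Pylyavskyy \cite{LPP} proved that it is Schur positive. They conjectured a more general inequality, recorded in \cite{DP}, which was recently established by Speyer \cite{Sp} and extended to skew shapes by Le and Nguyen \cite{LN}.

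Less is known for the two families above. Khare, Matherne and St.~Dizier \cite[Section 5]{KMS} ask whether the positivity of \eqref{okounkov}, or at least the resulting inequality between values, persists for Hall-Littlewood, Jack or Macdonald polynomials, and they give counterexamples for some parameters. For Jack polynomials these concern $\tau<1$, where an obstruction had already been noticed in \cite[1.4.4]{OO}. To our knowledge the range $\tau>1$ has remained open. The inequalities of McSwiggen and Sahi \cite{MS1}, \cite{MS2} go in the opposite direction: after division by its value at the origin, $P_\lambda$ is log-\emph{convex} in $\lambda$. For characters, Chari, Fourier and Sagaki \cite{CFS} defined an order $\preceq$ on pairs of dominant weights with a fixed sum and conjectured that all tensor product multiplicities increase along it. In type $A$ this is Speyer's theorem. For arbitrary type they proved that the dimension of the tensor product increases.

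In this article we treat both families at once. We prove that the implication
$$(\lambda_1,\lambda_2)\preceq(\mu_1,\mu_2)\ \Longrightarrow\ P_{\lambda_1}(x)P_{\lambda_2}(x)\le P_{\mu_1}(x)P_{\mu_2}(x)\ \text{ for all real } x$$
holds for a reduced root system exactly when $k\geq 1$. This settles the numerical question for Jack polynomials, and it extends the dimension inequality of \cite{CFS} for two factors from $x=0$ to all real $x$. The result is about values. We do not prove positivity of coefficients, so the conjecture of \cite{CFS} itself is not settled here, and we do not treat Macdonald polynomials.

The first part of the proof concerns a notion of convexity adapted to a root system, which in type $A$ is the $L$-convexity of Murota \cite{Mu} used by Speyer. We show that it is preserved by the heat flow. For ordinary convexity this goes back to Pr\'ekopa \cite{Pr} and Brascamp and Lieb \cite{BL}, and in type $A$ it follows from the correlation inequalities of Karlin and Rinott \cite{KR}. For an arbitrary root system we use a maximum principle of the kind introduced by Hamilton \cite[Section 9]{Ha}. It applies because certain pairs of roots cannot form an acute angle.

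In the second part we write $P_\lambda(x)$, up to an explicit factor, as the survival probability of a killed Brownian motion in the dominant chamber, with a drift determined by $\lambda$. For $k=1$ such a formula is due to Biane, Bougerol and O'Connell \cite{BBO}, and Baudoin and O'Connell \cite{BO} gave an analogue for Whittaker functions. For $k\ge1$ the killing rate is convex in the sense of the first part, and the inequality follows.

We fix the notation in the second section and state the main theorem with its consequences in the third. The fourth section deals with root-convex functions and the fifth with the probabilistic formula. The two are combined in the sixth section, and the last section contains examples of rank one and two.

\section{Basics}
Let $\fa$ be a Euclidean space of dimension $r\geq 1$ with inner product $\ip{\cdot}{\cdot}$ and Laplacian $\Delta$, and let $\phi\subset\fa$ be an irreducible reduced crystallographic root system spanning $\fa$. We fix positive roots $\phi^+$, simple roots $\alpha_1,\dots,\alpha_r$ and fundamental weights $\omega_1,\dots,\omega_r$. We write $W$ for the Weyl group, $X_+$ for the set of dominant weights and
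$$C=\{x\in\fa \mid \ip{\alpha_i}{x}>0 \text{ for all } i\}$$
for the open dominant chamber. The sets $w\overline{C}$, $w\in W$, are the closed chambers. The derivative in the direction $u\in\fa$ is denoted by $\partial_u$.

\subsection{Heckman-Opdam polynomials}
We refer to \cite{HO} and \cite[Part I, Chapters 1 and 2]{HS} for the facts in this subsection. A \textbf{multiplicity function} is a $W$-invariant map $k:\phi\to(0,\infty)$, $\alpha\mapsto k_\alpha$. Put $\rho_k=\frac12\sum_{\alpha\in\phi^+}k_\alpha\alpha$. Then $2\ip{\rho_k}{\alpha_i}=k_{\alpha_i}|\alpha_i|^2$, and in particular $\rho_k\in C$.

For $\mu\in\fa$ let $e^\mu$ be the function $x\mapsto e^{\ip{\mu}{x}}$ on $\fa$. For $\lambda\in X_+$ let $m_\lambda=\sum_{\mu\in W\lambda}e^\mu$. We write $\mu<\lambda$ if $\lambda-\mu$ is a nonempty sum of positive roots. Consider the operator
$$L_k=\Delta+\sum_{\alpha\in\phi^+}k_\alpha\coth\Big(\frac{\ip{\alpha}{x}}{2}\Big)\partial_\alpha .$$
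The \textbf{Heckman-Opdam polynomial} $P_\lambda$ is the unique function of the form
$$P_\lambda=m_\lambda+\sum_{\mu\in X_+,\ \mu<\lambda}c_{\lambda\mu}m_\mu\qquad(c_{\lambda\mu}\in\R)$$
which satisfies
\begin{equation}\label{eigen}
L_kP_\lambda=\ip{\lambda}{\lambda+2\rho_k}P_\lambda .
\end{equation}
Thus $e^{-\lambda}P_\lambda$ is a polynomial in $e^{-\alpha_1},\dots,e^{-\alpha_r}$ with constant term $1$.

On $C$ the operator $L_k$ is conjugate to a Schr\"odinger operator. Namely, with
$$\delta=e^{\rho_k}\prod_{\alpha\in\phi^+}(1-e^{-\alpha})^{k_\alpha},\qquad V(x)=\sum_{\alpha\in\phi^+}\frac{k_\alpha(k_\alpha-1)|\alpha|^2}{4\sinh^2(\ip{\alpha}{x}/2)}$$
one has \cite[Part I, Section 2.1]{HS}
\begin{equation}\label{gauge}
\delta\circ(L_k+|\rho_k|^2)\circ\delta^{-1}=\Delta-V .
\end{equation}

Two special cases will be used. If $k=1$, then $P_\lambda$ is the character $\chi_\lambda$ of the irreducible module of highest weight $\lambda$. If $\phi$ has type $A_{n-1}$, we take for $\fa$ the hyperplane $y_1+\dots+y_n=0$ in $\R^n$ and denote the orthogonal projection onto it by $y\mapsto\bar y$. Then $k$ is a constant $\tau$, and for a partition $\lambda$ with at most $n$ parts
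\begin{equation}\label{jack}
P_\lambda(z;\tau)=(z_1\cdots z_n)^{|\lambda|/n}\,P_{\bar\lambda}(\bar y),\qquad z_i=e^{y_i},
\end{equation}
is the monic Jack polynomial. Here $|\lambda|=\sum_i\lambda_i$. In the notation of \cite[VI.10]{Mac} this is $P_\lambda^{(1/\tau)}(z)$.

\subsection{Compatible vectors}
\begin{defi}
Two vectors $u,v\in\fa$ are compatible if $\ip{\alpha}{u}\ip{\alpha}{v}\ge0$ for all $\alpha\in\phi$.
\end{defi}

\begin{lem}\label{theta}
Two vectors are compatible if and only if they lie in a common closed chamber. There is a constant $\theta>0$ such that $\ip{u}{v}\ge\theta$ for all compatible unit vectors $u,v$.
\end{lem}
\begin{proof}
Vectors in a common closed chamber are compatible. Conversely, let $u,v$ be compatible. After applying an element of $W$ we may assume $u+v\in\overline C$. For $\alpha\in\phi^+$ the numbers $\ip{\alpha}{u}$ and $\ip{\alpha}{v}$ have a nonnegative sum and a nonnegative product, so $u,v\in\overline C$.

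As $\phi$ is irreducible, $\sum_{\alpha\in\phi^+}\ip{\alpha}{u}\ip{\alpha}{v}$ is a positive constant times $\ip{u}{v}$. For nonzero $u,v\in\overline C$ all summands are nonnegative and the summand of the highest root is positive. Hence $\ip{u}{v}>0$. The set of compatible pairs of unit vectors is compact, which gives $\theta$.
\end{proof}

The following relation was introduced in \cite{CFS}.
\begin{defi}
For $\lambda_1,\lambda_2,\mu_1,\mu_2\in X_+$ we write $(\lambda_1,\lambda_2)\preceq(\mu_1,\mu_2)$ if $\lambda_1+\lambda_2=\mu_1+\mu_2$ and
$$\min\{\ip{\alpha}{\lambda_1},\ip{\alpha}{\lambda_2}\}\le\min\{\ip{\alpha}{\mu_1},\ip{\alpha}{\mu_2}\}\quad\text{for all }\alpha\in\phi^+.$$
\end{defi}
Since the sums agree, the second condition says that $\ip{\alpha}{\mu_1}$ lies between $\ip{\alpha}{\lambda_1}$ and $\ip{\alpha}{\lambda_2}$. Therefore $(\lambda_1,\lambda_2)\preceq(\mu_1,\mu_2)$ holds if and only if there are compatible vectors $u,v$ with
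\begin{equation}\label{para}
\mu_1=\lambda_1+u,\qquad \mu_2=\lambda_1+v,\qquad \lambda_2=\lambda_1+u+v .
\end{equation}

\section{Log-concavity theorem}
Our main result is the following.
\begin{thm}\label{main}
For a multiplicity function $k$ the following are equivalent:
\begin{itemize}
\item[(i)] $k_\alpha\ge1$ for all $\alpha\in\phi$.
\item[(ii)] Whenever $(\lambda_1,\lambda_2)\preceq(\mu_1,\mu_2)$, one has
$$P_{\lambda_1}(x)P_{\lambda_2}(x)\le P_{\mu_1}(x)P_{\mu_2}(x)\quad\text{for all }x\in\fa .$$
\item[(iii)] Whenever $\lambda,\mu,\nu\in X_+$ and $\lambda+\mu=2\nu$, one has
$$P_\lambda(x)P_\mu(x)\le P_\nu(x)^2\quad\text{for all }x\in\fa.$$
\end{itemize}
If these conditions hold and $\nu=\sum_jt_j\lambda_j\in X_+$ is a convex combination of dominant weights $\lambda_j$, then $\prod_jP_{\lambda_j}(x)^{t_j}\le P_\nu(x)$ for all $x\in\fa$.
\end{thm}
The proof is given in Section \ref{secproof}. We first spell out the two special cases. For partitions, the symbols $\vee$, $\wedge$, $\lfloor\cdot\rfloor$ and $\lceil\cdot\rceil$ denote the coordinatewise maximum, minimum and roundings.

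\begin{cor}\label{corjack}
Let $n\ge2$ and $\tau\ge1$. Let $\lambda,\mu,\kappa,\nu$ be partitions with at most $n$ parts such that $\lambda+\mu=\kappa+\nu$ and such that $\kappa_i-\kappa_j$ lies between $\lambda_i-\lambda_j$ and $\mu_i-\mu_j$ for all $i,j\le n$. Then
$$P_\lambda(z;\tau)P_\mu(z;\tau)\le P_\kappa(z;\tau)P_\nu(z;\tau)\quad\text{for all }z\in[0,\infty)^n.$$
This applies, for all $\lambda$ and $\mu$, to
$$(\kappa,\nu)=(\lambda\vee\mu,\lambda\wedge\mu)\quad\text{and}\quad(\kappa,\nu)=\Big(\Big\lfloor\frac{\lambda+\mu}{2}\Big\rfloor,\Big\lceil\frac{\lambda+\mu}{2}\Big\rceil\Big).$$
For $0<\tau<1$ the inequality fails for $\lambda=(1)$, $\mu=(3)$, $\kappa=\nu=(2)$.
\end{cor}
\begin{proof}
The hypothesis implies $(\bar\lambda,\bar\mu)\preceq(\bar\kappa,\bar\nu)$, and the prefactors in \eqref{jack} contribute equally to both sides. So Theorem \ref{main} gives the inequality on $(0,\infty)^n$, and it extends by continuity. In the two listed cases put $d=\mu-\lambda$. The $i$th coordinates of $u=\kappa-\lambda$ and $v=\nu-\lambda$ are $\max(d_i,0)$ and $\min(d_i,0)$, respectively $\lfloor d_i/2\rfloor$ and $\lceil d_i/2\rceil$. These are nondecreasing functions of $d_i$. Hence $(u_i-u_j)(v_i-v_j)\ge0$, which is the hypothesis. The last statement follows from Lemma \ref{necessary} below.
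\end{proof}

\begin{cor}\label{corchar}
For every complex simple Lie algebra, $(\lambda_1,\lambda_2)\preceq(\mu_1,\mu_2)$ implies
$$\chi_{\lambda_1}(x)\chi_{\lambda_2}(x)\le\chi_{\mu_1}(x)\chi_{\mu_2}(x)\quad\text{for all }x\in\fa.$$
\end{cor}
This is the case $k=1$. At $x=0$ it is the inequality of \cite[Theorem 1(i)]{CFS} for two factors.

\begin{rem}
McSwiggen and Sahi \cite{MS1} proved that $\lambda\mapsto P_\lambda(z;\tau)/P_\lambda(1^n;\tau)$ is log-convex for all $\tau>0$ and $z\in[0,\infty)^n$. Together with Corollary \ref{corjack} this gives, for $\tau\ge1$, $\lambda+\mu=2\nu$ and $z\in(0,\infty)^n$,
$$1\le\frac{P_\nu(z;\tau)^2}{P_\lambda(z;\tau)P_\mu(z;\tau)}\le\frac{P_\nu(1^n;\tau)^2}{P_\lambda(1^n;\tau)P_\mu(1^n;\tau)} .$$
Both bounds are sharp. The lower one is approached when all ratios $z_i/z_{i+1}$ tend to infinity.
\end{rem}

\section{Root-convex functions}
This section does not involve the polynomials $P_\lambda$. We introduce the class of functions in which the proof takes place and show that it is stable under the heat flow. From now on $(B_s)_{s\ge0}$ is a standard Brownian motion in $\fa$ starting at $0$. The facts about it that we use can be found in \cite{RY}.

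\subsection{Definition}
\begin{defi}
A function $U:\fa\to\R$ is root-convex if
\begin{equation}\label{rc}
U(p+u)+U(p+v)\le U(p)+U(p+u+v)
\end{equation}
for all $p\in\fa$ and all compatible $u,v$. We denote by $\cU$ the set of root-convex Lipschitz functions.
\end{defi}
The set $\cU$ is closed under sums, under multiplication by positive constants, and under substitutions $p\mapsto x+sp$ with $x\in\fa$ and $s>0$. Taking $u=v$ shows that its elements are convex. If $f:\R\to\R$ is convex and Lipschitz and $\alpha\in\phi$, then $p\mapsto f(\ip{\alpha}{p})$ belongs to $\cU$. Indeed, $f(y+a)+f(y+b)\le f(y)+f(y+a+b)$ whenever $ab\geq 0$.

\begin{defi}
A symmetric endomorphism $H$ of $\fa$ is root-positive if $\ip{Hu}{v}\ge0$ for all compatible $u,v$.
\end{defi}
If $U$ is of class $C^2$, the right side of \eqref{rc} minus the left side equals
$$\int_0^1\!\!\int_0^1\partial_u\partial_vU(p+au+bv)\,da\,db .$$
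Compatibility is preserved when $u$ and $v$ are multiplied by positive numbers. Hence $U$ is root-convex if and only if its Hessian is root-positive at every point.

\subsection{A lemma on roots}
The next lemma is the step where the symmetry of $\phi$ under reflections is essential.
\begin{lem}\label{key}
Let $H$ be root-positive and let $u,v$ be compatible vectors with $\ip{Hu}{v}=0$. Then $\ip{Hu}{Hv}\le0$.
\end{lem}
\begin{proof}
Put $\phi_u=\{\alpha\in\phi\mid\ip{\alpha}{u}>0\}$ and define $\phi_v$ in the same way. A vector $w$ is compatible with $u$ if and only if $\ip{\alpha}{w}\ge0$ for all $\alpha\in\phi_u$. Since $\ip{Hu}{w}\ge0$ for all such $w$, Farkas' lemma shows that $Hu$ lies in the cone generated by $\phi_u$. The same holds for $v$, so
$$Hu=\sum_{\alpha\in\phi_u}a_\alpha\alpha,\qquad Hv=\sum_{\beta\in\phi_v}b_\beta\beta,\qquad a_\alpha,b_\beta\ge0 .$$
Every $\alpha\in\phi_u$ satisfies $\ip{\alpha}{v}\ge0$. Therefore $\ip{Hu}{v}=0$ forces $\ip{\alpha}{v}=0$ whenever $a_\alpha>0$. As $H$ is symmetric, we also get $\ip{\beta}{u}=0$ whenever $b_\beta>0$.

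It remains to see that $\ip{\alpha}{\beta}\le0$ if $a_\alpha,b_\beta>0$. Reflecting $\alpha$ in $\beta$ gives the root $\gamma=\alpha-c\beta$ with $c=2\ip{\alpha}{\beta}/|\beta|^2$. Compatibility yields
$$0\le\ip{\gamma}{u}\ip{\gamma}{v}=-c\,\ip{\alpha}{u}\ip{\beta}{v}.$$
The last two factors are positive, so $c\le0$.
\end{proof}

\subsection{Heat flow}
For a Lipschitz function $U$ on $\fa$ and $t\ge0$ define
$$(S_tU)(p)=-\log\E\,e^{-U(p+B_t)} .$$
The map $S_t$ is monotone, and it commutes with translations and with the addition of constants. It follows that $\sup|S_tU-S_tU'|\le\sup|U-U'|$ and that $S_tU$ is again Lipschitz.

\begin{thm}\label{heat}
If $U_0\in\cU$, then $S_tU_0\in\cU$ for all $t\ge0$.
\end{thm}
\begin{proof}
\textbf{Step 1: smoothing.} The convolution of $U_0$ with a smooth compactly supported probability density is root-convex, and all its derivatives of positive order are bounded. Such convolutions approximate $U_0$ uniformly, and \eqref{rc} passes to limits. So we may assume that $U_0$ is smooth and that each of its derivatives of positive order is bounded.

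Put $U(t,p)=(S_tU_0)(p)$ and $g=e^{-U}$. Every spatial derivative of $g(0,\cdot)$ is bounded in absolute value by a constant times $g(0,\cdot)$. Since $g(t,p)=\E\,g(0,p+B_t)$, the same bounds hold for all $t$. Hence the gradient $\nabla U$ and the Hessian $H$ of $U$ with respect to $p$ are continuous on $[0,\infty)\times\fa$, and there is a constant $A$ such that $|\nabla U|\le A$ and $\|H\|\le A$ everywhere, in the operator norm.

\textbf{Step 2: the equation for the Hessian.} For $t>0$ the function $g$ is smooth and $\partial_tg=\frac12\Delta g$. Thus $\partial_tU=\frac12\Delta U-\frac12|\nabla U|^2$. We apply $\partial_u\partial_v$ for fixed vectors $u,v$. With the linear operator
$$Df=\partial_tf-\tfrac12\Delta f+\ip{\nabla U}{\nabla f}$$
the result reads
\begin{equation}\label{hess}
D\ip{Hu}{v}=-\ip{Hu}{Hv}.
\end{equation}
Let $\theta$ be as in Lemma \ref{theta}. Fix $M>r+A+A/\theta$ and $\varepsilon>0$, and put $b(t,p)=\varepsilon e^{Mt}(1+|p|^2)$. Then
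\begin{equation}\label{barrier}
Db=\varepsilon e^{Mt}\big(M(1+|p|^2)-r+2\ip{\nabla U}{p}\big)\ge(M-r-A)\,b .
\end{equation}

\textbf{Step 3: the maximum principle.} Let $K$ be the compact set of compatible pairs of unit vectors. We claim that
$$F(t,p,u,v)=\ip{H(t,p)u}{v}+b(t,p)\ip{u}{v}$$
is positive on $[0,\infty)\times\fa\times K$. It is positive for $t=0$, because $U_0$ is root-convex. Moreover $F\ge-A+\theta b$, so the set where $F\le0$ is compact. Suppose that this set is not empty, and choose in it a point $(t_0,p_0,u,v)$ with $t_0$ minimal. Then $t_0>0$, we have $F\ge0$ for all $t\le t_0$, and $F$ vanishes at the chosen point. Keeping $u$ and $v$ fixed, we find $\partial_tF\le0$, $\nabla F=0$ and $\Delta F\ge0$ at $(t_0,p_0)$. Hence $DF\le0$ there.

On the other hand, at $(t_0,p_0)$ the endomorphism $\tilde H=H+b\cdot\mathrm{id}$ is root-positive and satisfies $\ip{\tilde Hu}{v}=0$. Lemma \ref{key} gives
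$$\ip{Hu}{Hv}=\ip{\tilde Hu}{\tilde Hv}-2b\ip{\tilde Hu}{v}+b^2\ip{u}{v}\le b^2\ip{u}{v}.$$
From $0=F\ge-A+\theta b$ we get $b\le A/\theta$. Now \eqref{hess} and \eqref{barrier} yield
$$DF\ge(M-r-A-b)\,b\,\ip{u}{v}>0 ,$$
which is a contradiction. This proves the claim.

Letting $\varepsilon$ tend to $0$, we see that $H$ is root-positive everywhere.
\end{proof}

\subsection{Dependence on the drift}
Theorem \ref{heat} concerns the dependence of an expectation on the starting point of a Brownian motion. Time inversion turns this into a statement about the drift.
\begin{prop}\label{drift}
Let $x\in\fa$, $0<s_1<\dots<s_m$ and $U_1,\dots,U_m\in\cU$. Then the function
$$\xi\longmapsto-\log\E\exp\Big(-\sum_{j=1}^mU_j(x+B_{s_j}+s_j\xi)\Big)$$
belongs to $\cU$.
\end{prop}
\begin{proof}
The process $B'_t=tB_{1/t}$, $B'_0=0$, is again a standard Brownian motion. Put $t_j=1/s_j$, so that $t_m<\dots<t_1$, and $\tilde U_j(p)=U_j(x+s_jp)$. Then $\tilde U_j\in\cU$ and
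$$U_j(x+B_{s_j}+s_j\xi)=\tilde U_j(\xi+B'_{t_j}).$$
Define functions $Z_j$ by the recurrence
$$Z_1=\tilde U_1,\qquad Z_j=\tilde U_j+S_{t_{j-1}-t_j}Z_{j-1}\quad(2\le j\le m).$$
We integrate successively over the independent variables $B'_{t_1}-B'_{t_2}$, \dots, $B'_{t_{m-1}}-B'_{t_m}$, $B'_{t_m}$. This shows that the function in the statement is $S_{t_m}Z_m$. By Theorem \ref{heat} and induction it lies in $\cU$.
\end{proof}

\section{Feynman-Kac formula}
Throughout this section we assume $k_\alpha\ge1$ for all $\alpha$. For $\alpha\in\phi^+$ define $f_\alpha:\R\to[0,\infty]$ by
$$f_\alpha(y)=\frac{k_\alpha(k_\alpha-1)|\alpha|^2}{8\sinh^2(y/2)}=\frac{k_\alpha(k_\alpha-1)|\alpha|^2}{2}\sum_{j\ge1}je^{-jy}\qquad\text{for }y>0,$$
by $f_\alpha(0)=\lim_{y\downarrow0}f_\alpha(y)$, and by $f_\alpha(y)=\infty$ for $y<0$. The series shows that $f_\alpha$ is convex, and it is lower semicontinuous by construction. For $x\in C$ we have $\sum_{\alpha\in\phi^+}f_\alpha(\ip{\alpha}{x})=\frac12V(x)$.

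\begin{defi}
For $x\in C$ and $\xi\in\fa$ let $Y_s=x+B_s+s\xi$ and, with $e^{-\infty}=0$,
$$I=\int_0^\infty\sum_{\alpha\in\phi^+}f_\alpha(\ip{\alpha}{Y_s})\,ds,\qquad\Psi_x(\xi)=\E\,e^{-I}.$$
\end{defi}

\begin{prop}\label{FK}
For $\lambda\in X_+$ and $x\in C$ we have
$$\Psi_x(\lambda+\rho_k)=e^{-\ip{\lambda}{x}}P_\lambda(x)\prod_{\alpha\in\phi^+}\big(1-e^{-\ip{\alpha}{x}}\big)^{k_\alpha}.$$
\end{prop}
\begin{proof}
Put $\xi=\lambda+\rho_k\in C$ and denote the right hand side by $\psi(x)$, so that $\psi=e^{-\xi}\delta P_\lambda$. Recall that $e^{-\lambda}P_\lambda$ is a polynomial in the $e^{-\alpha_i}$ with constant term $1$. Therefore $\psi$ is bounded and continuous on $\overline C$, vanishes on the boundary of $C$, and tends to $1$ when $\min_i\ip{\alpha_i}{x}\to\infty$. By \eqref{eigen} and \eqref{gauge} we have $(\Delta-V)(e^\xi\psi)=|\xi|^2e^\xi\psi$, that is,
\begin{equation}\label{pde}
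\tfrac12\Delta\psi+\partial_\xi\psi=\tfrac12V\psi\quad\text{on }C.
\end{equation}

Let $T$ be the exit time of $Y$ from $C$. Let $T_n$ be the exit time from the $n$th member of an increasing sequence of open sets which contain $x$, have compact closure in $C$, and exhaust $C$. For $s<T$ put
$$N_s=\psi(Y_s)\exp\Big(-\frac12\int_0^sV(Y_a)\,da\Big).$$
Since $V\ge0$, we have $|N_s|\le\sup|\psi|$. By It\^o's formula and \eqref{pde}, the process $N_{s\wedge T_n}$ is a martingale, so $\psi(x)=\E N_{s\wedge T_n}$. Let $n\to\infty$. On $\{T>s\}$ we have $T_n>s$ for large $n$. On $\{T\le s\}$ the points $Y_{T_n}$ converge to the boundary point $Y_T$, so $N_{T_n}\to0$. Dominated convergence gives $\psi(x)=\E[N_s;\,T>s]$.

Now let $s\to\infty$. Almost surely $Y_s/s\to\xi\in C$, and hence $\psi(Y_s)\to1$ on $\{T=\infty\}$. We obtain
$$\psi(x)=\E[e^{-I};\,T=\infty].$$
It remains to show that $I=\infty$ almost surely on $\{T<\infty\}$. On this event $\ip{\alpha_i}{Y_T}=0$ for some $i$. By the strong Markov property, $\ip{\alpha_i}{Y_{T+s}}$ is then a one-dimensional Brownian motion with drift which starts at $0$. It almost surely takes a negative value, and by continuity it is negative on a time interval of positive length. There $f_{\alpha_i}$ is infinite.
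\end{proof}

\section{Proof of the log-concavity theorem}\label{secproof}
The implication (ii) $\Rightarrow$ (iii) of Theorem \ref{main} is the case $u=v$ of \eqref{para}. We prove the remaining statements in the next two subsections.

\subsection{Sufficiency}
\begin{prop}\label{psi}
Assume $k_\alpha\ge1$ for all $\alpha$, and let $x\in C$. Then
\begin{equation}\label{mult}
\Psi_x(\xi)\Psi_x(\xi+u+v)\le\Psi_x(\xi+u)\Psi_x(\xi+v)
\end{equation}
for all $\xi\in\fa$ and all compatible $u,v$. Moreover,
\begin{equation}\label{jensen}
\prod_j\Psi_x(\xi_j)^{t_j}\le\Psi_x\Big(\sum_jt_j\xi_j\Big)
\end{equation}
for finitely many $\xi_j\in\fa$ and $t_j>0$ with $\sum_jt_j=1$.
\end{prop}
\begin{proof}
For $n\ge1$ put $f_{\alpha,n}(y)=\inf_{y'\in\R}\big(f_\alpha(y')+n|y-y'|\big)$. This function is nonnegative, convex and Lipschitz. It increases pointwise to $f_\alpha$ as $n\to\infty$, because $f_\alpha$ is lower semicontinuous. Hence
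$$G_n(p)=\sum_{\alpha\in\phi^+}f_{\alpha,n}(\ip{\alpha}{p})$$
is a nonnegative element of $\cU$. For $m\ge1$ define
$$\Psi^{n,m}(\xi)=\E\exp\Big(-\frac nm\sum_{j=1}^mG_n(x+B_{s_j}+s_j\xi)\Big),\qquad s_j=\frac{jn}{m}.$$
By Proposition \ref{drift} the function $-\log\Psi^{n,m}$ is root-convex and convex. So $\Psi^{n,m}$ satisfies \eqref{mult} and \eqref{jensen}.

Fix $\xi$. As the paths of $Y$ are continuous, the Riemann sums in the exponent converge to $\int_0^nG_n(Y_s)\,ds$ for $m\to\infty$. By monotone convergence these integrals increase to $I$ for $n\to\infty$. All the exponentials lie in $[0,1]$, so dominated convergence gives
$$\Psi_x(\xi)=\lim_{n\to\infty}\lim_{m\to\infty}\Psi^{n,m}(\xi).$$
Both inequalities are preserved under pointwise limits.
\end{proof}

Assume (i), and let $(\lambda_1,\lambda_2)\preceq(\mu_1,\mu_2)$ and $x\in C$. We apply \eqref{mult} with $\xi=\lambda_1+\rho_k$ and with $u,v$ as in \eqref{para}, and we insert the formula of Proposition \ref{FK}. Since $\lambda_1+\lambda_2=\mu_1+\mu_2$, the explicit positive factors on the two sides are equal and cancel. This proves the inequality of (ii) on $C$. It extends to $\overline C$ by continuity and to $\fa$ by $W$-invariance.

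Proposition \ref{FK} also shows that $P_\lambda\ge0$ on $\fa$. The last assertion of Theorem \ref{main} now follows in the same way from \eqref{jensen} with $\xi_j=\lambda_j+\rho_k$.

\subsection{Necessity}
The implication (iii) $\Rightarrow$ (i) is a rank one computation. It carries the obstruction observed for Jack polynomials in \cite{OO} and \cite{KMS} over to any root system.
\begin{lem}\label{necessary}
If $k_{\alpha_i}<1$, then $P_{2\omega_i}(x)^2<P_{\omega_i}(x)P_{3\omega_i}(x)$ for some $x\in C$.
\end{lem}
\begin{proof}
Write $a=k_{\alpha_i}$. For $m\ge1$ let $\lambda=m\omega_i$, and let $c_m$ be the coefficient of $e^{\lambda-\alpha_i}$ in $P_\lambda$. On $C$ we have $\coth(\ip{\alpha}{x}/2)=1+2\sum_{j\ge1}e^{-j\ip{\alpha}{x}}$. Comparing the coefficients of $e^{\lambda-\alpha_i}$ in \eqref{eigen} gives
$$\big(2\ip{\lambda+\rho_k}{\alpha_i}-|\alpha_i|^2\big)c_m=2a\ip{\lambda}{\alpha_i},\quad\text{that is,}\quad c_m=\frac{am}{m+a-1}.$$
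The function $e^{-4\omega_i}(P_{2\omega_i}^2-P_{\omega_i}P_{3\omega_i})$ is a polynomial $Q$ in the variables $y_j=e^{-\alpha_j}$. Its constant term is $0$ and its coefficient of $y_i$ is
$$2c_2-c_1-c_3=\frac{2(a-1)}{(a+1)(a+2)}<0 .$$
So $Q<0$ if $y_i>0$ is small and the other variables vanish. By continuity $Q$ is negative at some point of $(0,1)^r$, and every such point comes from some $x\in C$.
\end{proof}
Every root is conjugate under $W$ to a simple root. Hence (iii) implies (i), and Theorem \ref{main} is proved.

\begin{rem}
\begin{itemize}
\item[(1)] For a reducible root system $P_\lambda$ is the product of the polynomials of the irreducible components, and $\preceq$ is checked on each component. So Theorem \ref{main} holds for all reduced root systems.
\item[(2)] The proof passes through non-integral values of $\xi$, where $\Psi_x(\xi)$ no longer comes from a polynomial. It gives no information on the individual coefficients of $P_{\mu_1}P_{\mu_2}-P_{\lambda_1}P_{\lambda_2}$. We do not know whether they are nonnegative for all $k\ge1$.
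\end{itemize}
\end{rem}

\section{Examples}
\subsection{Type $A_1$}
Let $\alpha=2\omega$ be the positive root and put $\zeta=e^\omega+e^{-\omega}$. Then
$$P_\omega=\zeta,\qquad P_{2\omega}=\zeta^2-\frac{2}{k+1},\qquad P_{3\omega}=\zeta^3-\frac{6}{k+2}\,\zeta ,$$
and therefore
$$P_{2\omega}^2-P_\omega P_{3\omega}=\frac{2(k-1)}{(k+1)(k+2)}\,\zeta^2+\frac{4}{(k+1)^2}.$$
This is nonnegative on $\fa$ exactly for $k\ge1$. In this rank Theorem \ref{main} is a Tur\'an inequality for the monic Gegenbauer polynomials. For $k=1$, Proposition \ref{FK} reads $\Psi_x((m+1)\omega)=1-e^{-(m+1)\ip{\alpha}{x}}$, the classical probability that a Brownian motion with positive drift never reaches the origin.

\subsection{Type $A_2$}
We use Jack polynomials in three variables and write $e_1,e_2,e_3$ for the elementary symmetric polynomials. For $\lambda=(2)$ and $\mu=(1,1)$ we have $\lambda\vee\mu=(2,1)$ and $\lambda\wedge\mu=(1)$. The four polynomials are
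$$P_{(1)}=e_1,\quad P_{(1,1)}=e_2,\quad P_{(2)}=e_1^2-\frac{2e_2}{\tau+1},\quad P_{(2,1)}=e_1e_2-\frac{3e_3}{2\tau+1}.$$
We obtain
$$P_{(2,1)}P_{(1)}-P_{(2)}P_{(1,1)}=\frac{2}{\tau+1}\,e_2^2-\frac{3}{2\tau+1}\,e_1e_3 .$$
Newton's inequality $e_2^2\ge3e_1e_3$ confirms that this is nonnegative on $[0,\infty)^3$. The four weights are not collinear, so this is an instance of (ii) which is not of the form (iii).

\subsection{Type $G_2$}
Let $\alpha_1$ be the short simple root, so that $\alpha_1=2\omega_1-\omega_2$ and $\alpha_2=-3\omega_1+2\omega_2$. Let $w=s_{\alpha_1}s_{\alpha_2}$ be the product of the simple reflections. The vectors
$$u=w(\omega_1)=-\omega_1+\omega_2,\qquad v=w(\omega_2)=-3\omega_1+2\omega_2$$
lie in $w\overline C$ and are thus compatible. Taking $\lambda_1=4\omega_1$ in \eqref{para}, we find
$$P_{4\omega_1}(x)\,P_{3\omega_2}(x)\le P_{3\omega_1+\omega_2}(x)\,P_{\omega_1+2\omega_2}(x)$$
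for all $x\in\fa$, as soon as the multiplicities of the short and of the long roots are both at least $1$. For $k=1$ and $x=0$ this is the inequality of dimensions $182\cdot273\le448\cdot286$.

\end{document}
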